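# An elementary proof of strong stability for the wave–heat system with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heymoß recently proved that all finite-energy solutions of a wave equation coupled to a heat equation across a Lipschitz interface converge as $t\to\infty$, for every bounded, strictly accretive heat coefficient. We give a short proof of the full theorem. It uses neither the spectrum of the coupled generator nor any abstract stability theorem. The main observation is that the test functions against which the velocity tends to zero form an invariant subspace of $(1-\Delta)^{-1}$. A supplement treats decay rates.

## 1. Introduction

Let $\Omega,\Omega_w,\Omega_h\subset\mathbb R^n$ be nonempty, bounded, connected Lipschitz domains, where $\Omega_w,\Omega_h\subset\Omega$ are disjoint and $\overline\Omega=\overline{\Omega_w\cup\Omega_h}$. Put
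$$\Gamma_w=\partial\Omega\setminus\partial\Omega_h,\qquad \Gamma_h=\partial\Omega\setminus\partial\Omega_w,\qquad \gamma=\partial\Omega_w\setminus\overline{\Gamma_w}.$$
Let $S\in L^\infty(\Omega_h,\mathbb C^{n\times n})$ satisfy $\operatorname{Re}(\bar\xi^{\top}S\xi)\ge\kappa|\xi|^2$ almost everywhere, for all $\xi\in\mathbb C^n$ and some $\kappa>0$.

Norms and inner products of functions are those of $L^2$ unless indicated otherwise. A subscript $j\in\{w,h\}$ means integration over $\Omega_j$. Set
$$V=H^1_0(\Omega),\qquad V_j=\{\phi\in H^1(\Omega_j):\phi|_{\Gamma_j}=0\}.$$
The normal trace on $\gamma$ of a field $q\in H^{\rm div}(\Omega_j)$ is defined by Green's formula,
$$\langle q\cdot\nu_j,\phi|_\gamma\rangle=(q,\nabla\phi)_j+(\operatorname{div}q,\phi)_j, \tag{1}$$
for $\phi\in H^1(\Omega_j)$ vanishing on $\partial\Omega_j\setminus\gamma$.

The system couples $w_{tt}=\Delta w$ in $\Omega_w$ to $h_t=\operatorname{div}S\nabla h$ in $\Omega_h$. In the variables $(w_1,w_2,h)=(w_t,\nabla w,h)$, its generator on $H=L^2(\Omega_w)\times L^2(\Omega_w)^n\times L^2(\Omega_h)$ is
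$$A(w_1,w_2,h)=(\operatorname{div}w_2,\ \nabla w_1,\ \operatorname{div}S\nabla h).$$
The domain consists of all $(w_1,w_2,h)\in V_w\times H^{\rm div}(\Omega_w)\times V_h$ with $S\nabla h\in H^{\rm div}(\Omega_h)$ and
$$w_1=h,\qquad w_2\cdot\nu_w=-S\nabla h\cdot\nu_h\qquad\text{on }\gamma .$$

**Theorem 1** (Heymoß [H, Theorem 1.1]). *The operator $A$ generates a contractive $C_0$-semigroup $T$ on $H$, with fixed space*
$$\ker A=\{(0,w_2,0): w_2\in H^{\rm div}(\Omega_w),\ \operatorname{div}w_2=0,\ w_2\cdot\nu_w=0\text{ on }\gamma\}.$$
*The space $H_0=(\ker A)^\perp$ equals $L^2(\Omega_w)\times\nabla V_w\times L^2(\Omega_h)$ and is invariant under $T$. The restricted semigroup is generated by $A_0=A|_{H_0}$ and converges strongly to $0$. Consequently $T(t)$ converges strongly to the orthogonal projection onto $\ker A$.*

### Previous work

Zhang and Zuazua [ZZ, Theorem 4] proved strong stability for $S=1$ on more regular domains. To my knowledge, the only proof in the generality above is that of [H]. It uses the theory of closure relations [GJMWZ], two Helmholtz decompositions, compactness of the resolvent of a reduced wave operator, and the mean ergodic theorem. It concludes with the Arendt–Batty–Lyubich–Vũ (ABLV) theorem [AB, LV].

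In such problems the generator generally lacks a compact resolvent. The usual remedy is to determine its spectrum on $i\mathbb R$ and apply the ABLV theorem; see [AGM, AHR, W] for related systems. Avalos and Geredeli [AG] use instead Tomilov's resolvent criterion and a Holmgren-type theorem.

### What is new

The new contribution is the proof of Theorem 1 in Sections 2–4. One elementary statement, Lemma 2, replaces both the spectral analysis of $A$ and the ABLV theorem. No invariance principle or hyperbolic uniqueness theorem is used in their place. Beyond basic Sobolev and semigroup theory, the proof needs two facts: a compact self-adjoint operator on a nonzero Hilbert space has an eigenvector, and eigenfunctions of $\Delta$ are real-analytic.

Three ideas are borrowed. Using a single velocity field on $\Omega$ is standard in fluid–structure interaction [DGHL]. Treating the damping as an $H^{-1}$ source is Burq's approach to Kelvin–Voigt resolvents [B]. Reducing stability to a uniqueness property of eigenfunctions goes back at least to Dafermos [Da].

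Section 5 is not needed for Theorem 1. It reproves in full the polynomial decay and domain-dependence results of [H]. It also proves logarithmic decay, but for general Lipschitz domains only with a weaker exponent than the one stated in [H].

## 2. The key lemma

**Lemma 2.** *Let $v\in C^2([0,\infty);L^2(\Omega))$ be bounded in $V$. Suppose that, as $t\to\infty$,*
$$v''-\Delta v\to0\ \text{ in }H^{-1}(\Omega),\qquad \|\nabla v\|_h\to0 .$$
*Then $\|v(t)\|\to0$.*

*Proof.* Let
$$N=\{\phi\in L^2(\Omega):(v(t),\phi)\to0\}.$$
This subspace is closed because $v$ is bounded. It contains $\partial_k\psi$ for all $\psi\in C_c^\infty(\Omega_h)$ and all $k$, because $\|\nabla v\|_h\to0$.

Let $G=(1-\Delta)^{-1}$ be the Dirichlet resolvent, which is compact, self-adjoint and injective on $L^2(\Omega)$. For $\phi\in N$, the bounded function $a(t)=(v(t),G\phi)$ satisfies
$$b:=a-a''=(v,\phi)-\langle v''-\Delta v,G\phi\rangle\longrightarrow0 .$$
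Every bounded solution of $a-a''=b$ on $[0,\infty)$ has the form
$$a(t)=ce^{-t}+\tfrac12\int_0^\infty e^{-|t-r|}b(r)\,dr,$$
so $a(t)\to0$. Thus $G$ leaves $N$ invariant, and hence also $N^\perp$.

If $N^\perp\ne\{0\}$, it therefore contains an eigenvector of $G$, that is, a Dirichlet eigenfunction $u\neq0$. Since $u$ is orthogonal to every $\partial_k\psi$, its gradient vanishes on $\Omega_h$. By analyticity the gradient vanishes on all of $\Omega$, which is impossible for $0\ne u\in V$.

Hence $N=L^2(\Omega)$, so $v(t)\to0$ weakly. As $v$ is bounded in $V$, Rellich's theorem makes the convergence strong. ∎

## 3. The generator in weak form

Let $v$ be the function equal to $w_1$ on $\Omega_w$ and to $h$ on $\Omega_h$, and write $p=w_2$. States are then pairs $x=(v,p)$ in $H=L^2(\Omega)\times L^2(\Omega_w)^n$. The next lemma translates the transmission conditions into these variables.

**Lemma 3.**

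(a) *A function lies in $V$ if and only if its restrictions lie in $V_w$ and $V_h$ and have equal traces on $\gamma$.*

(b) *There are linear extension operators $E_j:V_j\to V$ that are bounded in both the $H^1$ norm and the $L^2$ norm.*

(c) *We have $(v,p)\in\operatorname{dom}A$ and $A(v,p)=(f,g)\in H$ if and only if $v\in V$, $g=\nabla v|_{\Omega_w}$, and*
$$(f,\phi)+(p,\nabla\phi)_w+(S\nabla v,\nabla\phi)_h=0\qquad\text{for all }\phi\in V. \tag{2}$$

*Proof.* The boundary $\partial\Omega_j$ is the disjoint union of $\Gamma_j$, the set $\Omega\cap\partial\Omega_w=\Omega\cap\partial\Omega_h$, and $J=\partial\Omega\cap\partial\Omega_w\cap\partial\Omega_h$. A Lipschitz domain has Lebesgue density $1/2$ at almost every boundary point, and the densities of $\Omega_w$ and $\Omega_h$ add up to that of $\Omega$. So $J$ has surface measure zero. Up to null sets, therefore, $\partial\Omega_j=\Gamma_j\sqcup\gamma$, and $\nu_h=-\nu_w$ on $\gamma$. In particular, the test functions in (1) are exactly the elements of $V_j$.

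(a) A function lies in $V$ exactly when its zero extension lies in $H^1(\mathbb R^n)$. Suppose its restrictions $v_j$ lie in $H^1(\Omega_j)$. By the divergence theorem, the gradient of the zero extension is an $L^2$ function minus the surface measure $\sum_j v_j\nu_j\,d\sigma|_{\partial\Omega_j}$. This measure vanishes exactly under the stated trace conditions.

(b) Extend $\phi\in V_w$ by zero to the Lipschitz open set $U=\mathbb R^n\setminus\overline{\Omega_h}$. The result lies in $H^1(U)$ because $U\cap\partial\Omega_w=\Gamma_w$. Now apply the standard extension operator for $U$, which is bounded in $H^1$ and in $L^2$ [St, Chapter VI, Theorem 5]. The resulting function vanishes outside $\overline\Omega$, so it lies in $V$. The construction of $E_h$ is symmetric.

(c) By (a), the Dirichlet trace conditions in $\operatorname{dom}A$ say that $v\in V$. For $\phi\in C_c^\infty(\Omega_w\cup\Omega_h)$, equation (2) says that $\operatorname{div}p=f$ in $\Omega_w$ and $\operatorname{div}S\nabla v=f$ in $\Omega_h$. Given these equations, (1) shows that the left side of (2) is the sum of the two normal traces applied to $\phi|_\gamma$. By (a) and (b), the spaces $V$, $V_w$ and $V_h$ have the same traces on $\gamma$. So the remaining content of (2) is exactly the flux condition. ∎

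## 4. Proof of Theorem 1

**Generation.** Taking $\phi=v$ in (2) gives
$$\operatorname{Re}(Ax,x)=-\operatorname{Re}(S\nabla v,\nabla v)_h\le-\kappa\|\nabla v\|_h^2 . \tag{3}$$
The equation $(1-A)(v,p)=(f,g)$ means that $p=g+\nabla v|_{\Omega_w}$ and
$$(v,\phi)+(\nabla v,\nabla\phi)_w+(S\nabla v,\nabla\phi)_h=(f,\phi)-(g,\nabla\phi)_w\qquad(\phi\in V).$$
The left side is coercive on $V$, so the Lax–Milgram lemma gives a solution. By the Lumer–Phillips theorem [EN, Corollary II.3.20], $A$ generates a contractive $C_0$-semigroup $T$. As for any $C_0$-semigroup, its fixed space is $\ker A$.

**The kernel and its complement.** If $Ax=0$, then $\nabla v$ vanishes on $\Omega_w$, and by (3) also on $\Omega_h$. Hence $v=0$. Since $V|_{\Omega_w}=V_w$, equation (2) now gives
$$\ker A=\{0\}\times(\nabla V_w)^\perp .$$
By (1), this is the space in the theorem.

The space $\nabla V_w$ is closed, by Poincaré's inequality (modulo constants if $\Gamma_w=\emptyset$). Thus $H_0=L^2(\Omega)\times\nabla V_w$. This space contains the range of $A$, and $T(t)x-x=A\int_0^tT(r)x\,dr$. So $H_0$ is invariant, and the restricted semigroup has generator $A_0$.

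By the open mapping theorem, every $p\in\nabla V_w$ equals $\nabla\phi|_{\Omega_w}$ for some $\phi\in V$ with $\|\phi\|_{H^1}\le C\|p\|_w$. Using this $\phi$ in (2), we obtain
$$\|p\|_w\le C\big(\|f\|+\|\nabla v\|_h\big)\qquad\text{whenever }A_0(v,p)=(f,g). \tag{4}$$

**Convergence.** Since $T$ is contractive, it suffices to prove $T(t)x\to0$ for $x$ in $\bigcap_k\operatorname{dom}A_0^k$, which is dense in $H_0$ [EN, Proposition II.1.8]. Write $T(t)x=(v(t),p(t))$. Anything proved for $v$ also holds for $v'$, on replacing $x$ by $Ax$.

By (3) and Lemma 3(c), the map $(v,p)\mapsto v$ is bounded from $\operatorname{dom}A$, with the graph norm, to $V$. Hence $v:[0,\infty)\to V$ is smooth and bounded, and so are its derivatives. Integrating (3) gives
$$2\kappa\int_0^\infty\|\nabla v(t)\|_h^2\,dt\le\|x\|^2 .$$
The integrand has a bounded derivative, so $\|\nabla v\|_h\to0$. Likewise $\|\nabla v'\|_h\to0$.

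Along the orbit, (2) holds with $f=v'$, and $p'=\nabla v|_{\Omega_w}$. Differentiating (2) in time therefore gives
$$(v'',\phi)+(\nabla v,\nabla\phi)=(\nabla v-S\nabla v',\nabla\phi)_h\qquad(\phi\in V).$$
Thus $v''-\Delta v\to0$ in $H^{-1}(\Omega)$. Lemma 2 yields $\|v\|\to0$, and likewise $\|v'\|\to0$. Finally, (4) gives $\|p\|_w\le C(\|v'\|+\|\nabla v\|_h)\to0$. This proves Theorem 1. ∎

## 5. Supplement: decay rates

We show below that $i\mathbb R\subset\rho(A_0)$. Say that the system has *rate* $r(t)$ if $\|T(t)A_0^{-1}\|=O(r(t))$. For the rates considered here, the identity $T(t)A_0^{-k}=(T(t/k)A_0^{-1})^k$ then gives decay $O(r(t)^k)$ on $\operatorname{dom}A_0^k$.

As in [H], we say that $\Omega_h$ *controls* $\Omega_w$ if there are $\tau,C>0$ such that every finite-energy solution of the Dirichlet wave equation on $\Omega$ satisfies
$$\|u_t(0)\|^2+\|\nabla u(0)\|^2\le C\int_0^\tau\|u_t\|_h^2\,dt. \tag{5}$$

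**Theorem 4.**

(a) *If $\Omega_h$ controls $\Omega_w$, or if $n=1$, the system has rate $t^{-1/2}$ for every $S$.*

(b) *Suppose the system has rate $t^{-1/d}$, $d>0$, for some $S$. Let a second triple of domains satisfy, after a similarity, $\Omega_w'\subset\Omega_w$ and $\Gamma_w'\subset\Gamma_w$. Then the second system has rate $t^{-1/(2d+2)}$ for every coefficient.*

(c) *Suppose that $\partial\Omega$ is smooth, or that $\|(is-A_0)^{-1}\|=O(e^{C|s|})$ for some $S$. Then the system has rate $1/\log t$ for every $S$.*

(d) *For every triple of domains there is $a\ge1$ such that the system has rate $(\log t)^{-1/a}$ for every $S$.*

Parts (a) and (b) contain Corollaries 5.4 and 5.8 and Theorem 4.8 of [H]. For $S=1$, faster rates than (a) are known in smooth geometries [Du] and in one dimension [BPS].

Theorem 5.1 of [H] states (d) with $a=1$. Its proof transfers Fathallah's resolvent bound for $S=1$ [F] to general $S$, and (c) reproves this transfer. However, as [H] notes, [F] assumes more than Lipschitz regularity. I do not prove $a=1$ for arbitrary Lipschitz domains.

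We use two results about a bounded Hilbert space semigroup whose generator $B$ has no spectrum on $i\mathbb R$:

- $\|(is-B)^{-1}\|=O(|s|^d)$ if and only if $\|e^{tB}B^{-1}\|=O(t^{-1/d})$ [BT].
- $\|(is-B)^{-1}\|=O(e^{C|s|^a})$ implies $\|e^{tB}B^{-1}\|=O((\log t)^{-1/a})$ [BD].

### Reduction to the wave domain

Put $L(v,p)=(\operatorname{div}p,\nabla v)$ and
$$Z=\{(v,p)\in H^1_0(\Omega_w)\times H^{\rm div}(\Omega_w):p\cdot\nu_w=0\text{ on }\gamma\}.$$
Let $m(s)$ be the least constant such that $\|z\|\le m(s)\|(is-L)z\|$ for all $z\in Z$. It depends only on $s$, $\Omega_w$ and $\gamma$.

The idea of reducing to such an estimate is from [H]. In the proof below, the Riesz representation theorem replaces the $H^{\rm div}$ extension operator and the Helmholtz projection used there.

**Proposition 5.** *We have $i\mathbb R\subset\rho(A_0)$, and for real $|s|\ge1$,*
$$m(s)\le\|(is-A)^{-1}\|\le C\,(1+|s|\,m(s))^2 .$$

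Since $A=A_0\oplus0$, the resolvent norms of $A$ and $A_0$ differ by at most $1$ for such $s$.

*Proof.* A point $is\in\sigma(A_0)$ lies on the boundary of the spectrum. So there are unit vectors $x_k=(v_k,p_k)$ with $(is-A_0)x_k\to0$. By (3), $\|\nabla v_k\|_h\to0$. Also $\|\nabla v_k-isp_k\|_w\to0$, so $v_k$ is bounded in $V$. Multiplying (2) by $is$ shows that every weak limit point $u$ satisfies $-\Delta u=s^2u$, with $\nabla u=0$ on $\Omega_h$. By analyticity $u=0$. Thus $\|v_k\|\to0$, and (4) gives $\|p_k\|_w\to0$, a contradiction.

The lower bound holds because extension by zero embeds $Z$ in $\operatorname{dom}A$, where $A$ acts as $L$.

For the upper bound, let $x=(v,p)\in\operatorname{dom}A$, and put
$$F=(f,g)=(is-A)x,\qquad \varepsilon=\|\nabla v\|_h+\|F\|.$$
Then (2) holds with $isv-f$ in place of $f$. Testing with a fixed $\chi\in C_c^\infty(\Omega_h)$ of integral $1$ gives $|(v,\chi)|\le C\varepsilon$. By Poincaré's inequality, $\|v\|_{H^1(\Omega_h)}\le C\varepsilon$. So $\tilde v=E_h(v|_{\Omega_h})$ satisfies $\|\tilde v\|_{H^1}\le C\varepsilon$.

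For $\phi\in V_w$ let $\ell(\phi)=\langle p\cdot\nu_w,\phi|_\gamma\rangle$. Testing (2) with $E_w\phi$ gives
$$|\ell(\phi)|=\big|(isv-f,E_w\phi)_h+(S\nabla v,\nabla E_w\phi)_h\big|\le C\varepsilon\big(\|\nabla\phi\|_w+|s|\,\|\phi\|_w\big).$$
By the Riesz theorem there is $\psi\in V_w$ with
$$\ell(\phi)=(\nabla\psi,\nabla\phi)_w+s^2(\psi,\phi)_w,\qquad \|\nabla\psi\|_w+|s|\,\|\psi\|_w\le C\varepsilon .$$
Since $\ell$ vanishes on $C_c^\infty(\Omega_w)$, we have $\Delta\psi=s^2\psi$. By (1), $\nabla\psi$ and $p$ then have the same normal trace on $\gamma$.

Therefore $z=(v-\tilde v,\,p-\nabla\psi)$ lies in $Z$, with $\|x-z\|\le C\varepsilon$ and $\|(is-L)z\|\le C|s|\varepsilon$. It follows that
$$\|x\|\le C(1+|s|\,m(s))\,\varepsilon .$$
By (3), $\varepsilon\le(\|F\|\,\|x\|/\kappa)^{1/2}+\|F\|$. Young's inequality finishes the proof. ∎

### Proof of Theorem 4

By Proposition 5 and the two quoted results, it suffices to bound $m(s)$ for large $|s|$.

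**(b)** The hypothesis gives $m(s)=O(|s|^d)$. A similarity of ratio $r>0$ replaces $m(s)$ by $r\,m(rs)$, so we may assume that the two inclusions hold as they stand. Functions in $V_w$ then restrict to functions in $V_w'$. By (1), extension by zero maps $Z'$ into $Z$ and commutes with $L$. So the second triple also has $m(s)=O(|s|^d)$, and its resolvent is $O(|s|^{2d+2})$.

For the other parts, take $z=(v,p)\in Z$ with $\|z\|=1$, and extend it by zero to an element of $V\times H^{\rm div}(\Omega)$. Put $(f,g)=(is-L)z$ and $\eta=\|(f,g)\|$. We need lower bounds on $\eta$.

**(a)** We follow the Hautus-type argument of [H]. With domain $V\times H^{\rm div}(\Omega)$, the operator $L$ is skew-adjoint. Split $z=z_0+z_1$ orthogonally, where
$$z_0\in\ker L=\{0\}\times(\nabla V)^\perp,\qquad z_1\in L^2(\Omega)\times\nabla V.$$
Then $|s|\,\|z_0\|\le\eta$, and $e^{tL}z_1=(u_t,\nabla u)$ for a Dirichlet wave $u$. Duhamel's formula gives $\|e^{tL}z-e^{ist}z\|\le t\eta$. Since $z$ vanishes on $\Omega_h$, we get $\|u_t\|_h\le t\eta$. By (5), $\|z_1\|\le C\eta$, so $m(s)\le C$.

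If $n=1$, the functions $y_\pm=v\pm p$ vanish at $\gamma$ and solve $isy_\pm\mp y_\pm'=f\pm g$. Hence $|y_\pm|\le\int|f\pm g|$, and again $m(s)\le C$.

**(c)** Under the second hypothesis, Proposition 5 gives $m(s)\le e^{C|s|}$ directly. Under the first, we use
$$(\Delta+s^2)v=-isf-\operatorname{div}g,\qquad isp=\nabla v+g. \tag{6}$$
For smooth $\Omega$ and $v\in V$ vanishing on a fixed nonempty open set, [B, Proposition 3.1] gives $\|v\|_{H^1}\le Ce^{C|s|}\|(\Delta+s^2)v\|_{H^{-1}}$. Together with (6), this yields $m(s)\le e^{C|s|}$.

**(d)** We may assume $\eta\le1/2$. Integration by parts gives
$$is(\|v\|^2-\|p\|^2)=(f,v)+(p,g),$$
so $\|v\|\ge1/2$. By (6), $\|\nabla v\|\le2|s|$. Let $\varrho$ denote the distance to $\partial\Omega$. Hardy's inequality $\|v/\varrho\|\le C\|\nabla v\|$ shows that
$$\|v\|_{L^2(\{\varrho\ge\delta\})}\ge\tfrac14\qquad\text{for }\delta=c/|s|, \tag{7}$$
where $c\in(0,1/2)$ is a small constant.

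We now add a variable, as in [LR]. On $Q=\Omega\times(0,3)$ let $U(x,y)=e^{|s|y}v(x)$. Let $U_0\in H^1_0(Q)$ solve $\Delta U_0=\Delta U$, so that $u=U-U_0$ is harmonic. Fix a ball $B_0$ with $4B_0\subset\Omega_h\times(0,3)$. By (6), with $M=e^{C|s|}$,
$$\|U_0\|_{L^2(Q)}\le M\eta,\qquad \|u\|_{L^2(Q)}\le M,\qquad \|u\|_{L^2(B_0)}\le M\eta .$$

Let $P=\{\varrho\ge\delta\}\times(1,2)$. Since $Q$ is a Lipschitz domain, each point of $P$ is the centre of the last ball of a Harnack chain $B_0,\dots,B_k$. Here $B_{j+1}\subset2B_j$, $4B_j\subset Q$, $k\le C\log(1/\delta)$, and $B_k$ has radius at least $\delta/C$.

Iterating the three-ball inequality for harmonic functions,
$$\|u\|_{L^2(2B)}^2\le\|u\|_{L^2(B)}\,\|u\|_{L^2(4B)},$$
gives $\|u\|_{L^2(B_k)}\le M\eta^{2^{-k}}\le M\eta^{\delta^b}$, where $b>0$ depends only on the domains. The mean value property and (7) now give
$$\tfrac14\le\|U\|_{L^2(P)}\le C\delta^{-(n+1)/2}M\,\eta^{\delta^b}.$$
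Hence $m(s)\le\exp(C|s|^{1+b})$, which proves (d) with $a=1+b$. ∎

## References

[AB] W. Arendt, C. J. K. Batty, *Tauberian theorems and stability of one-parameter semigroups*, Trans. Amer. Math. Soc. 306 (1988), 837–852.

[AG] G. Avalos, P. G. Geredeli, *A resolvent criterion approach to strong decay of a multilayered Lamé-heat system*, arXiv:2103.00326.

[AGM] G. Avalos, P. G. Geredeli, B. Muha, *Wellposedness, spectral analysis and asymptotic stability of a multilayered heat-wave-wave system*, J. Differential Equations 269 (2020); arXiv:1910.08596.

[AHR] K. Ammari, F. Hassine, L. Robbiano, *Stabilization for the wave equation with singular Kelvin–Voigt damping*, arXiv:1805.10430.

[B] N. Burq, *Decays for Kelvin–Voigt damped wave equations I: the black box perturbative method*, SIAM J. Control Optim. 58 (2020); arXiv:1904.08318.

[BD] C. J. K. Batty, T. Duyckaerts, *Non-uniform stability for bounded semi-groups on Banach spaces*, J. Evol. Equ. 8 (2008), 765–780.

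[BPS] C. J. K. Batty, L. Paunonen, D. Seifert, *Optimal energy decay in a one-dimensional coupled wave-heat system*, J. Evol. Equ. 16 (2016), 649–664.

[BT] A. Borichev, Y. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010), 455–478.

[Da] C. M. Dafermos, *On the existence and the asymptotic stability of solutions to the equations of linear thermoelasticity*, Arch. Ration. Mech. Anal. 29 (1968), 241–271.

[DGHL] Q. Du, M. D. Gunzburger, L. S. Hou, J. Lee, *Analysis of a linear fluid-structure interaction problem*, Discrete Contin. Dyn. Syst. 9 (2003), 633–650.

[Du] T. Duyckaerts, *Optimal decay rates of the energy of a hyperbolic-parabolic system coupled by an interface*, Asymptot. Anal. 51 (2007), 17–45.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[F] I. Kamoun Fathallah, *Logarithmic decay of the energy for an hyperbolic-parabolic coupled system*, ESAIM Control Optim. Calc. Var. 17 (2011), 801–835.

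[GJMWZ] J. Glück, B. Jacob, A. Meyer, C. Wyss, H. Zwart, *Stability via closure relations with applications to dissipative and port-Hamiltonian systems*, arXiv:2212.12025.

[H] P. Heymoß, *Decay rates and domain dependence of a coupled wave-heat system with spatially dependent heat coefficients*, arXiv:2609.03980.

[LR] G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995), 335–356.

[LV] Yu. I. Lyubich, Vũ Quôc Phóng, *Asymptotic stability of linear differential equations in Banach spaces*, Studia Math. 88 (1988), 37–42.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[W] M. Waurick, *Block operator matrix techniques for stability properties of hyperbolic equations*, arXiv:2603.12005.

[ZZ] X. Zhang, E. Zuazua, *Long-time behavior of a coupled heat-wave system arising in fluid-structure interaction*, Arch. Ration. Mech. Anal. 184 (2007), 49–120.
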